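\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{crl}{Corollary}
\newtheorem{re}{Remark}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\H{{\mathbb H}}

\title{The Skeleton of a Virtual Knot\\ and the Virtual Crossing Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We attach to every non-classical virtual knot a system of closed curves on its minimal surface, its \emph{skeleton}, and prove that every diagram of the knot carries the skeleton. No parity is needed.

The skeleton determines the virtual crossing number of \emph{every} virtual knot up to a factor polynomial in the genus, and up to a factor $2$ in genus one. Earlier estimates were one-sided.
\end{abstract}

\section{Introduction}

Manturov \cite{M} found the first virtual knots whose virtual crossing number is quadratic in the classical one. His argument passes from knots to graphs. If a diagram is irreducibly odd, the parity bracket finds its graph inside every other diagram of the knot, so the crossing number of this graph is a lower bound. The method needs odd crossings, and it sees nothing when the underlying curve is homotopic to a simple one. Other estimates \cite{AM,DK,ST} are lower bounds obtained from polynomial invariants. The problem list \cite{FIKM} asks how the virtual crossing number is related to the genus, and for which classes of knots it can be found.

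The main idea of this paper is that such a graph exists for every virtual knot, and that it comes from three-dimensional topology. Put the knot in its minimal thickened surface. Move a closed curve $\gamma$ from the bottom to the top, and count how many times it has to pass through the knot. We prove that this count is the intersection number of $\gamma$ with one fixed system of closed curves, the skeleton.

This turns questions about the knot into questions about curves on a surface, and it gives upper bounds as well as lower ones. For a knot of genus $g$ we read a number $s$ from the skeleton and prove
$$s/2\le vi(K)\le 2000\,g^5s .$$
By Manturov's examples, some power of $g$ is unavoidable here. For alternating knots, $s$ is computed directly from the diagram. We also obtain quadratic growth for knots with trivial underlying flat knot, and a lower bound for satellites which is quadratic in the wrapping number. We do not obtain an algorithm for the exact value of $vi$.

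For graphs on surfaces, the analogue of the skeleton is due to Schrijver \cite{Sch}; our theorem may also be viewed as a non-abelian version of the integrality of the Thurston norm \cite{Th}. Recovering curves from cross-ratios is Otal's idea \cite{Ot}, and functions which decrease under smoothing were studied by Mart\'{\i}nez-Granado and Thurston \cite{MT}. The polytope $P$ below is that of Cossarini and Dehornoy \cite{CD}. The number $s$ is modelled on the stretch of Chimani, Hlin\v{e}n\'y and Salazar \cite{CHS}, who estimate crossing numbers of densely embedded graphs of fixed genus.

{\bf Notational remark.} We write $cl(K)$, $vi(K)$ and $g(K)$ for the classical crossing number, the virtual crossing number and the genus of $K$, and $I=[0,1]$. Geometric intersection numbers are denoted by $i(\cdot,\cdot)$, and algebraic ones by a dot.

\section{Virtual Knots, Surfaces and Curves}

\subsection{Thickened surfaces}

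If we forget the virtual crossings of a plane diagram $E$, we get a four-valent ribbon graph, and hence a diagram on a closed oriented surface. An \emph{edge} of $E$ joins two classical crossings. Virtual knots are thus knots $L\subset\Sigma\times I$, taken up to isotopy, homeomorphism and \emph{destabilisation}. In the last operation we cut $\Sigma$ along an essential simple curve missing a diagram, cap off with discs, and discard an empty component.

By Kuperberg's theorem \cite{Ku}, every representative destabilises to a \emph{minimal} one, which is unique up to homeomorphism and isotopy. Its genus is $g(K)$. All faces of any diagram on the minimal surface are discs.

Let $f,f'$ be real $1$-cycles on $E$. Their intersection number in the plane is zero. Hence on the surface
\begin{equation}\label{virt}
f\cdot f'=\sum\pm\bigl(f(e)f'(e')-f(e')f'(e)\bigr),
\end{equation}
where the sum is over the virtual crossings, and $e,e'$ are the edges which cross there.

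\subsection{Multicurves and smoothings}

A \emph{multicurve} $C$ is a finite family of unoriented primitive essential closed curves on $\Sigma$, up to free homotopy. They may intersect, and repetitions are allowed. We write $mC$ for $C$ with each curve repeated $m$ times. A generic representative with the least number of crossings is a \emph{taut diagram}; this number is $cl(C)=i(C,C)/2$. We say that $C$ \emph{fills} if $i(C,\gamma)>0$ for every essential simple $\gamma$.

For a four-valent graph $D\subset\Sigma$, let $d_D(\gamma)$ be the least number of points in which a curve homotopic to $\gamma$ and avoiding the vertices meets $D$. We use three known facts.
\begin{itemize}
\item[(A)] \cite{Sch} The edges of $D$ can be split into a system $\Theta(D)$ of closed curves with $d_D=i(\Theta(D),\cdot)$. If $D$ is a taut diagram of $C$, then $d_D=i(C,\cdot)$.
\item[(B)] \cite{Sch} If $d_D\ge i(C,\cdot)$, then for some $m\ge1$ the multicurve $mC$ is represented by closed walks in $D$ which pass each edge at most $m$ times in total.
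\item[(C)] \cite{NC} Every generic diagram of a multicurve can be made taut by smoothing some crossings, without changing the multicurve.
\end{itemize}

A plane virtual diagram $E$ \emph{carries} a curve diagram $\Psi$ \emph{with multiplicity $m$} if the ribbon graph of $\Psi$ can be drawn along $E$, with at most $m$ parallel strands along each edge, and with virtual crossings only where these bundles cross at virtual crossings of $E$. If $E$ has $k$ virtual crossings, this drawing has at most $m^2k$.

\subsection{Circulations}

A \emph{unit circulation} on $D$ is a real $1$-cycle with all coefficients in $[-1,1]$. Suppose that the faces of $D$ are discs. Then
\begin{itemize}
\item[(D)] $u\in H_1(\Sigma;\R)$ is the class of a unit circulation on $D$ if and only if $|u\cdot\gamma|\le d_D(\gamma)$ for all closed curves $\gamma$.
\end{itemize}
For the ``if'' part, represent $u$ by any cycle $f$, and give the oriented edges of the dual graph the lengths $1-f$. There are no negative cycles, so the distance from a fixed face is a potential whose coboundary corrects $f$ to a unit circulation.

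For a filling multicurve $C$ put
$$P=\{u\in H_1(\Sigma;\R): |u\cdot\gamma|\le i(C,\gamma)\text{ for all }\gamma\},\qquad s(C)=\max_{u,v\in P}u\cdot v .$$
By (A) and (D), $P$ consists of the classes of unit circulations on a taut diagram of $C$. Simple curves $\gamma$ suffice in the definition of $P$, as one sees by oriented smoothing of $\gamma$.

\subsection{Wrapping numbers}

Let $L\subset\Sigma\times I$ be a knot, where $\Sigma$ has positive genus. Glue top to bottom to get $\Sigma\times S^1$. The \emph{weight} of a surface mapped transversally to $L$ (or to its preimage in a covering space) is the number of its intersection points with it. For an essential closed curve $\gamma$, the \emph{wrapping number} $w(\gamma)$ is the least weight of a singular torus homotopic to $\gamma\times S^1$. Clearly
\begin{equation}\label{wd}
w(\gamma)\le d_D(\gamma)\quad\text{for every diagram $D$ of $L$ on }\Sigma .
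\end{equation}
If $\gamma$ is simple, a \emph{wall} over $\gamma$ is an embedded annulus in $\Sigma\times I$ with boundary $\gamma\times\partial I$. Every wall is isotopic to a vertical annulus \cite{Wa}.

A \emph{canonical system} on a surface of genus $g$ consists of simple closed curves $a_1,b_1,\dots,a_g,b_g$ such that $a_j$ crosses $b_j$ once and all other pairs are disjoint.

\section{The Main Theorem}

\begin{thm}\label{main}
Let $K$ be a virtual knot of genus $g\ge1$, with minimal representative $L\subset\Sigma\times I$.
\begin{enumerate}
\item There is a unique multicurve $C$ on $\Sigma$, the \emph{skeleton} of $K$, such that $w(\gamma)=i(C,\gamma)$ for all closed curves $\gamma$. It fills $\Sigma$.
\item Every diagram of $K$ carries a taut diagram of $mC$ with multiplicity $m$, for some $m\ge1$. Moreover, $cl(K)\ge cl(C)$.
\item With $s(K)=s(C)$ we have
$$s(K)/2\le vi(K)\le 2000\,g^5s(K).$$
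If $g=1$, then $cl(C)\le vi(K)\le 2\,cl(C)$.
\end{enumerate}
\end{thm}

The proof uses six lemmas. In the first three, $\Sigma$ need not be minimal.

\begin{lem}\label{area}
\begin{enumerate}
\item[(a)] $w(\gamma^n)=n\,w(\gamma)$ for $n\ge1$.
\item[(b)] Let $\Sigma_\gamma$ be the annular cover corresponding to $\gamma$. Then $\Sigma_\gamma\times S^1$ contains an embedded $\pi_1$-injective torus of weight $w(\gamma)$.
\item[(c)] If $\gamma$ is simple, $w(\gamma)$ is attained by an embedded torus in $\Sigma\times S^1$, and by a wall.
\end{enumerate}
\end{lem}

\begin{lem}\label{exch}
Let $F,F'$ be properly embedded $\pi_1$-injective surfaces, made of annuli and tori, in $\Sigma\times I$, $\Sigma\times S^1$ or a covering of one of these. Suppose that they are in general position and $F\cap F'$ is compact. Then compactly supported isotopies remove all contractible circles of $F\cap F'$, without increasing the weight of any component.
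\end{lem}

\begin{lem}\label{skel}
There is a multicurve $C$ with $w=i(C,\cdot)$.
\end{lem}

\begin{lem}\label{desc}
For every diagram $E$ of $K$ there is a diagram $E^*$ of $L$ on $\Sigma$, obtained by forgetting some classical crossings of $E$, with the following properties.
\begin{enumerate}
\item[(a)] Cycles on $E^*$, regarded as cycles on $E$, keep their intersection numbers.
\item[(b)] If a multicurve on $\Sigma$ is represented by closed walks passing each edge of $E^*$ at most $m$ times, then $E$ carries a taut diagram of it with multiplicity $m$.
\end{enumerate}
\end{lem}

\begin{lem}\label{draw}
For every canonical system on $\Sigma$ we have $vi(K)\le\sum_j w(a_j)w(b_j)$.
\end{lem}

\begin{lem}\label{basis}
For every filling multicurve $C$ on a surface of genus $g$ there is a canonical system with $\sum_j i(C,a_j)\,i(C,b_j)\le 2000\,g^5s(C)$.
\end{lem}

\begin{proof}[Proof of the Main Theorem]
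1. Existence is Lemma \ref{skel}. A multicurve is determined by its intersection numbers: for $g\ge2$ this is Otal's theorem \cite{Ot}, and for $g=1$ the curves are read from the edges of the polygon $P$. If $w(\gamma)=0$ for an essential simple $\gamma$, then by Lemma \ref{area}(c) a wall misses $L$, and $\Sigma$ is not minimal. So $C$ fills.

2. Let $E$ be a diagram of $K$ with $n$ classical and $k$ virtual crossings. By (\ref{wd}), $d_{E^*}\ge i(C,\cdot)$. The first claim now follows from (B) and Lemma \ref{desc}(b). For the second, put $\Theta=\Theta(E^*)$. These curves have at most $n$ crossings, and $i(C,\cdot)\le i(\Theta,\cdot)$ by (A). Thus
$$2\,cl(C)=i(C,C)\le i(\Theta,C)\le i(\Theta,\Theta)\le 2n .$$

3. By (D), any $u,v\in P$ are classes of unit circulations on $E^*$. Lemma \ref{desc}(a) and (\ref{virt}) give $u\cdot v\le2k$. This is the lower bound. The upper bound follows from Lemmas \ref{draw} and \ref{basis}.

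Let $g=1$. In a taut diagram of $mC$ the components are simple, and all crossings between two given components have the same sign. So any plane drawing of it has at least $m^2cl(C)$ virtual crossings, and part 2 gives $k\ge cl(C)$.

Finally, let $v_1,v_2,\dots$ be the classes of the curves of $C$. Then $P=\sum[-v_j,v_j]$ has area $4\,cl(C)$. Let $B$ be the unit ball of the norm $w$; it is polar to $P$. In dimension two the successive minima of a norm are attained on a lattice basis $a,b$. Minkowski's second theorem gives $w(a)w(b)\,\mathrm{area}(B)\le4$, and Mahler's inequality gives $\mathrm{area}(B)\,\mathrm{area}(P)\ge8$. Hence $w(a)w(b)\le2\,cl(C)$, and Lemma \ref{draw} applies.
\end{proof}

It remains to prove the lemmas.

\begin{proof}[Proof of Lemma \ref{area}]
We use the following results of Freedman, Hass and Scott \cite[\S\S1--3 and Theorem 5.1]{FHS}, valid for any Riemannian metric on $\Sigma\times S^1$. The homotopy class of $\gamma\times S^1$ contains an immersed torus of least area. Its lift to $\Sigma_\gamma\times S^1$ is embedded. Its finite covers have least area in their own classes. If $\gamma$ is simple, the torus itself is embedded. (The alternative in their theorem, a double cover of a Klein bottle, cannot occur in $\Sigma\times S^1$.)

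Take a tubular neighbourhood $N=D^2\times S^1$ of $L$, and write $L_x=\{x\}\times S^1$. Let $\rho$ be a smooth positive semidefinite metric on $D^2$, supported in the interior and of area $1$. Give $\Sigma\times S^1$ the metric $\varepsilon g_0+\mathrm{pr}^*\rho$, where $g_0$ is fixed. By the area formula, a torus $f$ has area at least
$$\int_{D^2}\#f^{-1}(L_x)\,d\rho(x).$$
Each $L_x$ is isotopic to $L$, so the integrand is at least $w(\gamma)$ almost everywhere. On the other hand, some torus in the class meets $N$ in exactly $w(\gamma)$ meridian discs, and its area tends to $w(\gamma)$ as $\varepsilon\to0$. So the least area tends to $w(\gamma)$. This proves (a).

For small $\varepsilon$, the least area torus meets some $L_x$ transversally in exactly $w(\gamma)$ points. An isotopy carrying $L_x$ to $L$ proves (b) and the first claim of (c).

To get a wall, intersect the embedded torus with $\Sigma\times\{0\}$, which misses $L$. Remove contractible circles by surgery along innermost discs in $\Sigma\times\{0\}$; the weight does not grow. The remaining circles are parallel to $\gamma$ and cut the torus into annuli. One of them runs from bottom to top, because the torus wraps around $S^1$. After an isotopy near its boundary it is a wall. Its weight is at most $w(\gamma)$, and it cannot be less by (\ref{wd}).
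\end{proof}

\begin{proof}[Proof of Lemma \ref{exch}]
A contractible circle of $F\cap F'$ bounds a disc in each surface. Among all these discs take one of least weight, and then an innermost disc $\delta$ inside it, say $\delta\subset F$. Its interior misses $F'$. Replace the disc of $F'$ bounded by $\partial\delta$ with a parallel copy of $\delta$. The ambient manifold is irreducible, so this is an isotopy. It does not increase the weight, and it decreases the number of circles. Repeat.
\end{proof}

\begin{proof}[Proof of Lemma \ref{skel}]
{\em The torus.} Here $w$ is a symmetric homogeneous function on $\Z^2$, with $w(0)=0$. Represent two non-parallel classes $\gamma,\delta$ by parallel copies of embedded tori of least weight, and apply Lemma \ref{exch}. All circles of intersection are then homotopic to the fibre $S^1$. The oriented double curve sum consists of disjoint tori, each null-homologous or homotopic to a vertical one, and its class is $(\gamma+\delta)\times S^1$. Hence $w(\gamma+\delta)\le w(\gamma)+w(\delta)$.

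An integer-valued seminorm is the support function of a lattice polygon, possibly degenerate \cite{Th}. Since $w(\gamma)\equiv\gamma\cdot[L]\pmod 2$, all its vertices are congruent modulo $2$. It is centrally symmetric, so it is a sum of segments $[-v_j,v_j]$ with primitive $v_j\in\Z^2$. Thus $w(\gamma)=\sum|v_j\cdot\gamma|$, as required.

{\em Higher genus.} Let $\pi=\pi_1(\Sigma)$ act on the hyperbolic plane $\H$ and on $V=\H\times S^1$. Let $X\subset\partial\H$ be the set of endpoints of axes. Each point of $X$ lies on exactly one axis. For each axis $A$, Lemma \ref{area}(b) gives a periodic, properly embedded open annulus $W_A\subset V$. We choose these $\pi$-equivariantly. For an endpoint $\xi$ of $A$, choose a half-annulus $E_\xi\subset W_A$ tending to $\xi$.

A \emph{strip} from $\xi$ to $\eta\ne\xi$ is a properly embedded $\pi_1$-injective open annulus in $V$ whose ends eventually coincide with $E_\xi$ and $E_\eta$. Strips exist, since $W_A$ is boundedly isotopic to $A\times S^1$. Remove from the strip, from $E_\xi$ and from $E_\eta$ the same distant tails. The \emph{reduced weight} of the strip is the weight of what remains of it, minus the weights of what remains of $E_\xi$ and $E_\eta$. Let $D(\xi,\eta)\in\Z\cup\{-\infty\}$ be the infimum of reduced weights.

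{\em Step 1. If $\xi_1,\dots,\xi_4$ are in cyclic order and $D_{jl}=D(\xi_j,\xi_l)$, then}
\begin{equation}\label{four}
D_{13}+D_{24}\ge\max(D_{12}+D_{34},\ D_{14}+D_{23}).
\end{equation}
Take strips from $\xi_1$ to $\xi_3$ and from $\xi_2$ to $\xi_4$, and apply Lemma \ref{exch}. They now meet in core circles, which cut them into annuli. So their oriented double curve sum consists of two disjoint strips and perhaps some tori, which we discard. Disjoint strips cannot have interlaced ends. The two choices of relative orientation therefore give the two pairings on the right.

{\em Step 2. $D$ is finite.} If $\xi,\eta$ are the ends of the axis $A$ of a primitive $\gamma$, then $W_A$ has least reduced weight. Indeed, a better strip differs from $W_A$ only within $n$ periods, for some $n$, and projects to a torus contradicting $w(\gamma^n)=n\,w(\gamma)$.

By (\ref{four}), if $D_{12}$ and $D_{34}$ are finite, so are $D_{13}$ and $D_{24}$. Every arc of $\partial\H$ contains both ends of some axis. Hence, given $\xi\in X$, every arc contains a point $\zeta$ with $D(\xi,\zeta)$ finite. For arbitrary $\xi\neq\eta$, choose $\zeta,\zeta'$ on different sides of the pair $\xi,\eta$ with $D(\xi,\zeta)$ and $D(\eta,\zeta')$ finite. Then (\ref{four}) shows that $D(\xi,\eta)$ is finite.

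{\em Step 3. The multicurve.} For the disjoint arcs $J=[\xi_1,\xi_2]$ and $J'=[\xi_3,\xi_4]$ put
$$\mu(J,J')=\tfrac12(D_{13}+D_{24}-D_{14}-D_{23}).$$
This is non-negative by (\ref{four}). It is an integer: the four strips, with their tails removed, form a compact cycle modulo $2$, which has even weight since $H_2(V;\Z_2)=0$. It does not depend on where the half-annuli $E_\xi$ begin, so it is $\pi$-invariant. It is symmetric, and additive under subdivision of either arc.

Split every point of $X$ into a left and a right copy. The arcs with ends in $X$ then become compact open sets forming a basis of the topology. An additive function with values in the non-negative integers on products of such sets counts the points of a locally finite set, with multiplicities. So $\mu$ counts pairs of points of the split circle.

Join the points of each pair by a geodesic. We obtain a locally finite $\pi$-invariant family of geodesics in $\H$. Since $\Sigma$ is compact, it is the preimage of finitely many closed geodesics with multiplicities. These form $C$.

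{\em Step 4. Intersection numbers.} Let $\gamma$ be primitive, with attracting and repelling points $\gamma^\pm$, and let $\xi\in X$ be a third point. Take $(\xi_1,\dots,\xi_4)=(\xi,\gamma\xi,\gamma^+,\gamma^-)$ and $E_{\gamma\xi}=\gamma E_\xi$. Translating strips by $\gamma$ gives
$$D(\gamma\xi,\gamma^\pm)=D(\xi,\gamma^\pm)\mp w(\gamma).$$
Hence $\mu(J,J')=w(\gamma)$. No lift of a closed geodesic shares just one endpoint with the axis of $\gamma$. So $\mu(J,J')$ counts the $\langle\gamma\rangle$-orbits of lifts of $C$ crossing this axis, and this number is $i(C,\gamma)$. Powers are covered by Lemma \ref{area}(a).
\end{proof}

\begin{proof}[Proof of Lemma \ref{desc}]
Regard $E=E_1$ as a diagram on a surface $\Sigma_1$, and take a sequence of destabilisations $\Sigma_1,\dots,\Sigma_r=\Sigma$. Suppose $E_j\subset\Sigma_j$ is defined. Its knot is isotopic into $F\times I$, where $F$ is the subsurface which is capped off to give $\Sigma_{j+1}$.

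The cover of $\Sigma_j$ corresponding to $\pi_1(F)$ can be identified with the interior of $F$, so that the covering map is homotopic to the inclusion. Lift the isotopy to this cover. At its start we get a lift of the knot. Let $E_{j+1}\subset F\subset\Sigma_{j+1}$ be the diagram of this lift. It represents the destabilised knot, and its crossings are some of those of $E_j$. Put $E^*=E_r$. Intersection numbers of classes in $H_1(F)$ are the same in $\Sigma_j$ and $\Sigma_{j+1}$, which proves (a).

The walks in (b) project to walks $\Phi_j$ in each $E_j$, and $\Phi_j$ is homotopic in $\Sigma_j$ to $\Phi_{j+1}\subset F$. Draw $\Phi_1$ along $E$, with parallel strands on the edges, and smooth it to a taut diagram by (C). Its intersection number with the destabilising curve is zero. So by (A) we may isotope it into $F$, where it is homotopic to $\Phi_2$. Now regard it as a diagram on $\Sigma_2$, smooth again, and continue. We end with a taut diagram on $\Sigma$ whose ribbon graph is a smoothing of that of $\Phi_1$. So $E$ carries it with multiplicity $m$.
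\end{proof}

\begin{proof}[Proof of Lemma \ref{draw}]
Take walls of weights $w(a_j)$ and $w(b_j)$. No two of the curves are homotopic, so every circle of intersection between two walls is contractible. Adding one wall at a time and using Lemma \ref{exch}, make the walls over the $a_j$ disjoint. Do the same for the $b_j$, and then apply Lemma \ref{exch} to the two families. What remains is one arc of intersection for each pair $a_j,b_j$.

Such a system is isotopic to a vertical one: straighten the first family, cut along it, and straighten the resulting rectangles \cite{Wa}. We get a diagram meeting $a_j$ in $w(a_j)$ points and $b_j$ in $w(b_j)$ points.

Cut $\Sigma$ along the canonical system. The result is a sphere with $g$ square holes. In the $j$th hole, join opposite sides by parallel arcs. This gives a diagram of $K$ with $\sum w(a_j)w(b_j)$ virtual crossings.
\end{proof}

\begin{proof}[Proof of Lemma \ref{basis}]
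Fix a taut diagram $\Gamma$ of $C$, and put $s=s(C)$. The \emph{length} $|\gamma|$ of a curve, arc or graph in general position is the number of its crossings with $\Gamma$.

{\em Step 1. A shortest cut graph.} Let $\Lambda$ be a shortest graph in $\Sigma$ whose complement is a disc. We may assume that its vertices have degree at least three, so it has fewer than $6g$ edges. Order them so that $|e_1|\le|e_2|\le\cdots$. Let $h_t$ be the class of a loop which meets $\Lambda$ only once, on $e_t$. We claim that
\begin{equation}\label{inP}
|e_t|\,h_t\in P .
\end{equation}
Each point of $e_t\cap\Gamma$ has two copies on the boundary of the disc. Join them by a chord, which closes up to a loop in the class $h_t$. Let $\delta$ be a simple arc across the disc. The points whose copies it separates are those of one segment $\sigma\subset e_t$, and the two copies of $\sigma$ lie on different sides of $\delta$. So the complement of $(\Lambda\cup\delta)\setminus\sigma$ is again a disc, and $|\sigma|\le|\delta|$ by minimality. A non-simple arc can be shortened to a simple one with the same ends. Summing over the arcs of a closed curve $\gamma$, we get $|e_t|\,|h_t\cdot\gamma|\le|\gamma|$. By (A), this proves (\ref{inP}).

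{\em Step 2. The curves $a_j$.} Let $N_0\subset N_1\subset\cdots$ be strictly nested thin neighbourhoods, $N_t$ being a neighbourhood of the vertices and of $e_1,\dots,e_t$. Their boundary circles are disjoint and cut $\Sigma$ into planar pieces. Go through these circles in order of $t$, keeping those homologically independent of the earlier ones. We get $g$ curves $a_1,\dots,a_g$, which cut $\Sigma$ into a sphere $Q$ with $2g$ holes. If $a_j\subset\partial N_{t_j}$, put $\lambda_j=|e_{t_j}|$. Then $|a_j|\le12g\lambda_j$.

Consider an integral class $z=\pm a_j+\sum_{l\ne j}n_la_l$. We claim that
\begin{equation}\label{hit}
z\cdot h_t\ne0\quad\text{for some }t\ge t_j .
\end{equation}
Otherwise $z$ is represented in $N_{t_j-1}$. It has zero intersection number with all our circles, so it is a combination of those lying in $N_{t_j-1}$. This contradicts the choice of $a_j$.

The curve $a_j$ lies outside $N_{t_j-1}$, so its class is a combination of the $h_t$ with $t\ge t_j$. By (\ref{hit}) for $z=a_j$, two of these classes have non-zero intersection number. Now (\ref{inP}) gives $\lambda_j^2\le s$. Therefore
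$$\ell:=\sum_j|a_j|\le12g^2\sqrt s .$$

{\em Step 3. Distances between holes.} Let $d_j$ be the length of a shortest arc in $Q$ between the two copies of $a_j$. Let $\varphi$ be the distance from the first copy, as a function on the regions of $Q\setminus\Gamma$. For $r=1,\dots,d_j$, the oriented frontiers of $\{\varphi<r\}$ share no edges. At most $2\ell$ of them end on $\partial Q$, since $\partial Q$ meets $\Gamma$ in $2\ell$ points.

Each of the others is a cycle in $\Gamma$, homologous to the sum of the holes it encloses. So its class is of the form $z$ above. The set of enclosed holes increases with $r$, so one class $z$ occurs $N\ge(d_j-2\ell)/2g$ times. Then $Nz\in P$, and (\ref{inP}) and (\ref{hit}) give $N\lambda_j\le s$. Hence
\begin{equation}\label{dist}
|a_j|\,d_j\le2\ell\,|a_j|+24g^2s .
\end{equation}

{\em Step 4. The curves $b_j$.} Grow a minimum spanning tree on the holes by Prim's algorithm. That is, start with a hole $x_1$, and let $\epsilon_t$ be a shortest arc from $x_1\cup\dots\cup x_{t-1}$ to a new hole $x_t$.

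These arcs can be chosen disjoint. Suppose that $\epsilon_t$ meets earlier arcs, the last time at a point $y\in\epsilon_u$. Its part before $y$ cannot be shorter than both parts of $\epsilon_u$. Otherwise its initial hole would be at distance less than $|\epsilon_u|$ from both holes joined by $\epsilon_u$, which is impossible in a minimum spanning tree. So we may reroute that part alongside $\epsilon_u$.

Let $T_t$ be the union of the first $t$ holes and their arcs. Let $O_t$ be the circle bounding a thin neighbourhood of $T_t$, the neighbourhoods being strictly nested. Suppose the copies of $a_j$ are $x_p,x_q$ with $p<q$. Then $\epsilon_{p+1},\dots,\epsilon_q$ have length at most $d_j$. Let $p'$ be the least index for which this holds for $\epsilon_{p'+1},\dots,\epsilon_q$. If $p'>1$, then $|\epsilon_{p'}|>d_j$, so none of these arcs starts at a hole before $x_{p'}$. Thus $x_{p'},\dots,x_q$ span a subtree, attached to the rest of $T_q$ by at most one arc.

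Join $x_p$ and $x_q$ to $O_q$ by tails of length zero, and join the tails by following $O_q$ around this subtree. The resulting arc has length at most $4gd_j+2\ell$. Different pairs use different circles $O_q$, so two such arcs can meet only where one crosses a tail of the other. Each arc crosses each tail at most once. Push these crossings down the tails and around the holes, in nested fashion. This adds at most $2\ell$ to each arc and makes the arcs disjoint.

Close up the $j$th arc along $a_j$. We get a canonical system with $|b_j|\le4gd_j+5\ell$. By (\ref{dist}),
$$\sum_j|a_j|\,|b_j|\le(8g+5)\ell^2+96g^4s\le2000\,g^5s .\qedhere$$
\end{proof}

\section{Consequences}

For alternating knots, the skeleton can be read from the diagram. The argument extends the known use of the Kauffman bracket to find wrapping numbers of alternating links in a solid torus, see \cite{HP}.

\begin{crl}\label{alt}
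Let $D$ be an alternating knot diagram with disc faces on a surface $\Sigma$ of positive genus. Then $\Sigma$ is minimal and the skeleton satisfies $i(C,\cdot)=d_D$. In particular, $s(K)$ is the largest intersection number of two Eulerian orientations of $D$.
\end{crl}

\begin{proof}
By (\ref{wd}) we must show that $w(\gamma)\ge t:=d_D(\gamma)$. Cut the torus of Lemma \ref{area}(b) along the level $0$, as in the proof of part (c). We get a wall of weight at most $w(\gamma)$ over the core of a large compact annulus $Z\subset\Sigma_\gamma$. So the Kauffman bracket of the lifted tangle over $Z$ involves only crossingless tangles with at most $w(\gamma)$ strands across $Z$.

By Menger's theorem, a maximum family of edge-disjoint paths across $Z$ in the lifted diagram has at least $t$ members. Orient them in the same direction. The other edges form closed trails and trails returning to the same boundary circle; orient these arbitrarily. Smoothing compatibly with the orientation gives a state with at least $t$ strands across $Z$. The lifted diagram in $\Sigma_\gamma$ is connected, so we may merge all contractible circles into other components by changing smoothings.

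Evaluate the bracket at $A=e^{\pi i/4}$, where contractible circles have value zero. Colour the faces so that every $A$-smoothing joins black corners. Isotopic states have black regions of the same Euler characteristic, and hence the same number of $A$-smoothings. So no cancellation occurs, and $w(\gamma)\ge t$.

Thus $w=d_D$ is positive on essential curves, and $\Sigma$ is minimal. By (D), $P$ consists of the classes of unit circulations on $D$. On a four-valent graph these are convex combinations of Eulerian orientations.
\end{proof}

Next we obtain Manturov's phenomenon for knots on which the parity bracket of the free knot is trivial.

\begin{crl}
There is an infinite family of alternating virtual knots, with trivial underlying flat knots, such that $cl(K)\to\infty$ and $vi(K)\ge c\cdot cl(K)^2$ for a constant $c>0$.
\end{crl}

\begin{proof}
Take four-valent graphs $\Gamma$ with $n\to\infty$ vertices, girth at least four, and edge expansion at least a constant $h>0$. Choose an Eulerian orientation, and order the edges at each vertex so that incoming and outgoing ones alternate. This embeds $\Gamma$ in a surface, with checkerboard colourable faces having at least four sides. By expansion, the genus exceeds one for large $n$.

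The dual square complex is non-positively curved. So in the universal cover the straight-ahead curves of $\Gamma$ are embedded lines, two of them meet at most once, and no three meet pairwise. Thus $\Gamma$ is a taut diagram of a multicurve $C$. In any taut diagram of $mC$, the lifts crossing a given lift are pairwise disjoint, so their order is determined. Hence the only such diagram is the graph $\Gamma_m$ obtained from $\Gamma$ by replacing each vertex with an $m\times m$ grid.

Choose a smoothing of $\Gamma$ with a single circle, and put a clasp of two crossings at each smoothed vertex. Make the resulting diagram $D$ alternating. It has $2n$ crossings, its curve is homotopic to a simple one, and $d_D=d_\Gamma$. By Corollary \ref{alt} its skeleton is $C$. By Theorem \ref{main}, $\Gamma_m$ has a drawing with at most $m^2vi(K)$ crossings.

Colour the vertices of $\Gamma_m$ with two colours, each used on at least a third of them, and suppose that $x\le mn/100$ edges join different colours. Call a grid \emph{good} if it contains fewer than $m/4$ such edges. At most $4x/m$ grids are not good. In a good grid, at least three quarters of the rows and of the columns are entirely of one common colour, so the other colour has at most $1/16$ of the vertices. Hence there are at least $n/5$ good grids of each colour. Two adjacent good grids of different colours account for at least $m/2$ of the $x$ edges. So $hn/5\le16x/m+2x/m$.

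Thus the bisection width of $\Gamma_m$ is at least a constant times $mn$. The bisection inequality \cite{PSS} gives $m^2vi(K)\ge c_1m^2n^2-c_2m^2n$ with constants $c_1,c_2>0$. Finally, $n=cl(C)\le cl(K)\le2n$.
\end{proof}

Let $L$ be the minimal representative of $K$. A \emph{satellite} of $K$ with wrapping number $r$ is a knot in a tubular neighbourhood $N$ of $L$, such that $r$ is the least number of its intersections with a meridian disc. Its winding number may be zero.

\begin{crl}
If $K$ has genus $g\ge1$ and $K'$ is a satellite of $K$ with wrapping number $r\ge1$, then
$$vi(K')\ge\frac{r^2\,vi(K)}{4000\,g^5}.$$
If $g=1$, then $vi(K')\ge r^2vi(K)/2$.
\end{crl}

\begin{proof}
Let $w'$ be the wrapping function of the satellite. It suffices to show that $w'(\gamma)\ge r\,w(\gamma)$ for essential simple $\gamma$. Then $\Sigma$ is minimal for $K'$, the polytope of $K'$ contains $rP$, and Theorem \ref{main} applies.

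Take a wall of weight $w'(\gamma)$ meeting $\partial N$ in the fewest circles. By surgery along innermost discs, all of them are essential in $\partial N$. If none bounds a disc in the wall, the pieces inside $N$ are annuli with non-meridional boundary. They can be homotoped off $L$, contrary to $w(\gamma)>0$.

So an innermost circle bounds a compressing disc for $\partial N$. It lies inside $N$, since $K$ is not the unknot. Thus all the circles are meridians, and they bound discs in the wall. Each outermost such disc contains a meridian disc, and so has weight at least $r$. Replace the outermost discs by meridian discs meeting $L$ once. This gives $w(\gamma)\le w'(\gamma)/r$.
\end{proof}

\begin{re}
Each crossing contributes at most $2$ to the intersection number of two unit circulations, so $s(K)\le2\,cl(K)$. Also $g(K)\le cl(K)$. For the knots of Corollary 2, as for those of \cite{M}, the ratio $vi(K)/s(K)$ is therefore at least a constant times $g(K)$. So the best exponent of $g$ in Theorem \ref{main} lies between $1$ and $5$. We do not know its value.
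\end{re}

\begin{thebibliography}{99}

\bibitem{AM} D.~Afanasiev, V.~O.~Manturov, On virtual crossing number estimates for virtual links, \emph{J. Knot Theory Ramifications} 18 (2009).

\bibitem{CHS} M.~Chimani, P.~Hlin\v{e}n\'y, G.~Salazar, Toroidal grid minors and stretch in embedded graphs, \emph{J. Combin. Theory Ser. B} 140 (2020).

\bibitem{CD} M.~Cossarini, P.~Dehornoy, Intersection norms on surfaces and Birkhoff cross sections, preprint (2016).

\bibitem{DK} H.~A.~Dye, L.~H.~Kauffman, Virtual crossing number and the arrow polynomial, \emph{J. Knot Theory Ramifications} 18 (2009).

\bibitem{FIKM} R.~Fenn, D.~P.~Ilyutko, L.~H.~Kauffman, V.~O.~Manturov, Unsolved problems in virtual knot theory and combinatorial knot theory, arXiv:1409.2823.

\bibitem{FHS} M.~Freedman, J.~Hass, P.~Scott, Least area incompressible surfaces in 3-manifolds, \emph{Invent. Math.} 71 (1983).

\bibitem{HP} J.~Hoste, J.~H.~Przytycki, The $(2,\infty)$-skein module of Whitehead manifolds, \emph{J. Knot Theory Ramifications} 4 (1995).

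\bibitem{Ku} G.~Kuperberg, What is a virtual link?, \emph{Algebr. Geom. Topol.} 3 (2003).

\bibitem{M} V.~O.~Manturov, On virtual crossing numbers for virtual knots, arXiv:1107.4828.

\bibitem{MT} D.~Mart\'{\i}nez-Granado, D.~P.~Thurston, From curves to currents, \emph{Forum Math. Sigma} 9 (2021).

\bibitem{NC} M.~Neumann-Coto, A characterization of shortest geodesics on surfaces, \emph{Algebr. Geom. Topol.} 1 (2001).

\bibitem{Ot} J.-P.~Otal, Le spectre marqu\'e des longueurs des surfaces \`a courbure n\'egative, \emph{Ann. of Math.} 131 (1990).

\bibitem{PSS} J.~Pach, F.~Shahrokhi, M.~Szegedy, Applications of the crossing number, \emph{Algorithmica} 16 (1996).

\bibitem{ST} S.~Satoh, Y.~Tomiyama, On the crossing numbers of a virtual knot, \emph{Proc. Amer. Math. Soc.} 140 (2012).

\bibitem{Sch} A.~Schrijver, Decomposition of graphs on surfaces and a homotopic circulation theorem, \emph{J. Combin. Theory Ser. B} 51 (1991).

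\bibitem{Th} W.~P.~Thurston, A norm for the homology of 3-manifolds, \emph{Mem. Amer. Math. Soc.} 339 (1986).

\bibitem{Wa} F.~Waldhausen, On irreducible 3-manifolds which are sufficiently large, \emph{Ann. of Math.} 87 (1968).

\end{thebibliography}

\end{document}
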